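\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{_\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\title[Singularities of continuous closed forms]{Singularities of continuous closed forms and sharp Dini conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measure on \(\R^N\) with growth \(\theta(r) r^{N-1}\) is the divergence of a continuous vector field as soon as \(\theta(r) \to 0\). This fact underlies Ponce's theorems on removable sets and on solvability modulo \(L^1\). We determine the growth that is needed for the exterior derivative of \(k\)-forms when \(1 \le k \le N-2\), for instance for the curl in \(\R^3\). The two problems then have different thresholds. The support of a nonzero closed measure is forced to be nonremovable exactly when \(\int_0^1 \theta \, dr/r\) converges, while continuous solvability modulo \(L^1\) is guaranteed exactly when \(\int_0^1 \theta^2 \, dr/r\) converges. In both cases the obstruction is the linking of a family of curves with itself.
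\end{abstract}

\maketitle

\section{Introduction and main results}

Let \(N \ge 2\) and \(0 \le k \le N-1\). We are interested in the following question: how large must a closed set \(S \subset \R^N\) be for there to exist a continuous \(k\)-form \(V\) on \(\R^N\) such that
\[
dV = 0 \quad \text{in \(\R^N \setminus S\)}, \qquad dV \ne 0 \quad \text{in \(\R^N\)},
\]
in the sense of distributions? If there is no such form, \(S\) is called \(C^0\) removable in degree \(k\).

For \(k = N-1\) the operator \(d\) is the divergence. Ponce~\cite[Theorem~1.1]{Ponce}, completing the work of de~Valeriola and Moonens~\cite{dVM}, proved that the removable sets are then those of \(\sigma\)-finite measure \(\cH^{N-1}\). Any other closed set supports a measure \(\mu \neq 0\) such that
\begin{equation}\label{eqGrowth}
\abs{\mu}(B(x; r)) \le \theta(r)\, r^{N-1} \quad \text{for every \(x \in \R^N\) and \(0 < r \le 1\)},
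\end{equation}
where \(\theta(r) \to 0\) as \(r \to 0\). By a theorem of Phuc and Torres~\cite[Theorem~4.5]{PT}, such a measure is the divergence of a continuous field. No rate of decay is required of \(\theta\).

In lower degree, the source \(dV\) has to be closed. The natural substitute for a Frostman measure is therefore a measure of degree \(k+1\), that is, a \((k+1)\)-form \(\mu\) whose coefficients are locally finite measures, which satisfies \(d\mu = 0\) and \eqref{eqGrowth}. One might expect that \(\theta(r) \to 0\) is still enough. This is true for cylinders: if \(K \subset \R^2\) is not \(\sigma\)-finite for \(\cH^1\), then \(K \times \R\) is not removable for the curl, by Ponce's theorem in the plane.

We show that a rate is needed in general, and we find it. Throughout the paper, \(\theta : (0, 1] \to (0, 1]\) is nondecreasing, \(\theta(1) = 1\), and \(\theta(r)/r^\beta\) is nonincreasing for some \(0 < \beta < 1\).

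\begin{theorem}\label{theoremRemovable}
Let \(1 \le k \le N-2\). The following assertions are equivalent:
\begin{enumerate}[\((i)\)]
\item no closed set supporting a nonzero closed measure of degree \(k+1\) with growth \eqref{eqGrowth} is \(C^0\) removable in degree \(k\);
\item \(\displaystyle \int_0^1 \theta(r) \, \frac{dr}{r} < +\infty\).
\end{enumerate}
\end{theorem}

The implication \((ii) \Rightarrow (i)\) is elementary. When the integral diverges, the set we construct is a disjoint union of \(C^1\) graphs of dimension \(N-k-1\). It is removable even for locally bounded forms, and in every open subset of \(\R^N\).

\medskip
The second problem concerns the equation
\begin{equation}\label{eqDecomposition}
\mu = dV + f, \qquad \text{\(V\) continuous,} \quad f \in L^1(\R^N),
\end{equation}
where \(\mu\) is a finite measure of degree \(k+1\). There are two evident necessary conditions. The measure must be \emph{flat}, meaning that \(\mu = dW + g\) for some locally integrable forms \(W\) and \(g\). Moreover, for every Borel set \(A\),
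\begin{equation}\label{eqSigmaFinite}
\cH^{N-1}(A) < +\infty \quad \text{implies} \quad \abs{\mu}(A) = 0.
\end{equation}
For \(k = N-1\), Ponce~\cite[Theorem~1.4]{Ponce} showed that \eqref{eqSigmaFinite} is sufficient. In the intermediate degrees there is again a threshold, which is not the one of Theorem~\ref{theoremRemovable}:

\begin{theorem}\label{theoremDecomposition}
Let \(1 \le k \le N-2\). The following assertions are equivalent:
\begin{enumerate}[\((i)\)]
\item equation \eqref{eqDecomposition} has a solution for every finite flat measure of degree \(k+1\) with growth \eqref{eqGrowth};
\item \(\displaystyle \int_0^1 \theta(r)^2 \, \frac{dr}{r} < +\infty\).
\end{enumerate}
If \((ii)\) fails, then so does \((i)\), even when \(V\) is only required to be locally bounded.
\end{theorem}

For \(\theta(r) \approx (\log 1/r)^{-a}\), the conditions in Theorems~\ref{theoremRemovable} and~\ref{theoremDecomposition} read \(a > 1\) and \(a > 1/2\) respectively. For the divergence, \(a > 0\) suffices in both problems.

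The existence part of Theorem~\ref{theoremDecomposition} requires no uniformity in \(x\):

\begin{proposition}\label{propositionExistence}
Let \(0 \le k \le N-1\) and let \(\mu\) be a finite flat measure of degree \(k+1\) such that
\begin{equation}\label{eqWolff}
\int_0^1 \Bigl(\frac{\abs{\mu}(B(x; r))}{r^{N-1}}\Bigr)^2 \, \frac{dr}{r} < +\infty \quad \text{for \(\abs{\mu}\)-almost every \(x\)}.
\end{equation}
Then \eqref{eqDecomposition} has a solution. If \(d\mu = 0\), then \(\norm{f}_{L^1(\R^N)}\) can be taken arbitrarily small.
\end{proposition}

We also identify the degrees in which the necessary conditions suffice.

\begin{corollary}\label{corollaryDegrees}
Solvability of \eqref{eqDecomposition} is equivalent to flatness together with \eqref{eqSigmaFinite}, for all finite measures of degree \(k+1\), if and only if \(k = 0\) or \(k = N-1\).
\end{corollary}

The counterexamples are Cantor families of curves in \(\R^3\) which turn around each other at every scale. Turning with relative speed \(v_j\) at scale \(r_j\) creates a circulation of order \(v_j \theta(r_j)\) per unit length along the curves, and no choice of primitive removes it. If all curves turn simultaneously, their velocities add up like a martingale. The family then has bounded slope only if \(\sum v_j^2 < +\infty\), whence the exponent \(2\). If they turn around a few curves at a time, the speeds \(v_j\) can stay constant over many scales, whence the exponent \(1\).

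\medskip
Distributions with a continuous primitive were described by duality by De~Pauw and Pfeffer~\cite{DP} for the divergence. Related results hold for forms of any degree~\cite{DMP} and for adjoints of elliptic canceling operators~\cite{MP}. For the latter class, measure data and removable sets are studied in \cite{BP, BMP}. Those operators have a surjective symbol, which excludes \(d\) when \(k \le N-2\).

The square Dini condition is familiar from analytic capacity~\cite{Mattila}, and Proposition~\ref{propositionExistence} relies on the corresponding results for Riesz transforms. That linking forces a field to be large is a classical theme of topological hydrodynamics~\cite{AK, FH}. Schioppa~\cite{Schioppa} used perturbations whose slopes are square summable but not summable, for the different purpose of constructing unrectifiable normal currents.

Our theorems are optimal among growth conditions. They do not characterize the individual removable sets in the intermediate degrees, a problem that we leave open.

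\section{Proof of Theorem~\ref{theoremRemovable}}\label{Section2}

Let \(\delta\) be the codifferential, so that \(-\Delta = d\delta + \delta d\), and let \(\Gamma\) be the fundamental solution of \(-\Delta\). Fix a radial mollifier \(\rho\) supported in the unit ball and set
\[
\rho_j(x) = 2^{jN} \rho(2^j x), \qquad G_j = \Gamma * (\rho_{j+1} - \rho_j).
\]
By the mean value property, \(G_j\) vanishes outside \(B(0; 2^{-j})\). Given a closed measure \(\nu\), the smooth forms \(Y_j = \delta(G_j * \nu)\) thus satisfy
\begin{equation}\label{eqY}
\begin{gathered}
dY_j = \rho_{j+1} * \nu - \rho_j * \nu,\\
\abs{Y_j(x)} + 2^{-j} \abs{\nabla Y_j(x)} \le C\, 2^{j(N-1)} \abs{\nu}(B(x; 2^{-j})).
\end{gathered}
\end{equation}

We now describe the families of curves behind both theorems. Points of \(\R^3\) are written \((z, t) \in \C \times \R\). The curves are indexed by words \(a = (a_0, \dots, a_{j-1})\) over a finite alphabet. We write \(\abs{a} = j\), we denote by \(a|i\) the initial segment of length \(i\), and we call the words \(ac\), where \(c\) is a letter, the children of \(a\). Given radii \(r_j\) and functions \(\gamma_a : \R \to \C\), we consider the tubes
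\[
U_a(\lambda) = \bigl\{ (z, t) : \abs{z - \gamma_a(t)} \le \lambda r_{\abs{a}} \bigr\}.
\]
We fix a smooth function \(\eta : \R \to [0, 1]\), equal to \(1\) on \((-\infty, 1/2]\) and to \(0\) on \([1, +\infty)\), and we set \(\eta_a(z, t) = \eta(\abs{z - \gamma_a(t)}/r_{\abs{a}})\).

\begin{proposition}\label{propositionBraid}
Assume that \(\int_0^1 \theta \, dr/r = +\infty\). There exist an alphabet with \(M\) letters, radii \(r_j\) with \(r_j \theta(r_j) = M^{-j}\) and \(M^j r_j^2 \to 0\), smooth functions \(\gamma_a\), and smooth \(1\)-forms \((\psi_s)_{s \ge 1}\) on \(\R^3\) such that
\begin{enumerate}[\((i)\)]
\item \(\abs{\gamma_a'} \le 1\), and for every infinite word \(a\) the functions \(\gamma_{a|j}\) converge uniformly, together with their derivatives, to a function \(\gamma_a\);
\item the tubes \(U_b(1)\) of the children \(b\) of a word \(a\) are disjoint and contained in \(U_a(1/3)\);
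\item \(\psi_s \to 0\) and \(d\psi_s \to 0\) in \(L^1\loc(\R^3)\);
\item for some integers \(j_s \to \infty\) and some powers of two \(T_s \to 0\), in each tube \(U_a(1/2)\) with \(\abs{a} = j_s\) we have \(\psi_s = h_a(t) \, dt\), where \(h_a\) is nonnegative, \(T_s\)-periodic and of mean value \(1\).
\end{enumerate}
If \(\int_0^1 \theta^2 \, dr/r = +\infty\), we may require in addition that
\begin{enumerate}[\((i)\)]
\setcounter{enumi}{4}
\item the sequence \((\psi_s)_{s \ge 1}\) is bounded in \(L^\infty(\R^3)\).
\end{enumerate}
\end{proposition}

This proposition is proved in Section~\ref{Section3}. To pass to arbitrary \(N\) and \(1 \le k \le N-2\), let \(\ell = N - k - 1\) and write the points of \(\R^N\) as
\[
(z, t, u, y) \in \C \times \R \times \R^{\ell-1} \times \R^{k-1}, \qquad du = du_1 \wedge \dots \wedge du_{\ell-1}.
\]
Let \(E_0 \subset \R\) be a Cantor set of positive length and let \(E = E_0^{k-1}\). The variable \(u\) is absent if \(\ell = 1\), and \(y\) is absent if \(k = 1\). For an infinite word \(a\) and \(y \in E\), consider the graph
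\[
\Sigma_{a, y} = \bigl\{ (\gamma_a(t), t, u, y) : (t, u) \in \R^\ell \bigr\},
\]
oriented by \(dt \wedge du\). These graphs are disjoint and their union \(S\) is closed. Denoting by \(\mathbb{P}\) the uniform probability on infinite words, we define a measure \(\mu\) of degree \(k+1\) by
\begin{equation}\label{eqMeasure}
\int_{\R^N} \varphi \wedge \mu = c_0 \int_E \int \Bigl( \int_{\Sigma_{a, y}} \varphi \Bigr) \, d\mathbb{P}(a) \, dy
\end{equation}
for every test form \(\varphi\) of degree \(\ell\). It is nonzero and supported in \(S\), and it is closed by Stokes' theorem.

Let \(r_{j+1} < r \le r_j\). A graph which meets a ball of radius \(r\) centered at \((z_0, t_0, u_0, y_0)\) satisfies \(\abs{\gamma_a(t_0) - z_0} \le 2r\). Since the tubes of generation \(j\) are disjoint, this leaves a bounded number of choices for \(a|j\). The mass of the ball is thus at most
\[
C c_0 M^{-j} r^{\ell} r^{k-1} \le C c_0 M \theta(r) r^{N-1},
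\]
and \eqref{eqGrowth} holds once the constant \(c_0 > 0\) is small enough.

\begin{proof}[Proof of Theorem~\ref{theoremRemovable}]
Assume \((ii)\) and let \(\nu\) be a closed measure satisfying \eqref{eqGrowth}. By \eqref{eqY}, the series \(\sum_{j \ge 0} Y_j\) converges uniformly to a primitive of \(\nu - \rho_0 * \nu\). The smooth closed form \(\rho_0 * \nu\) is exact. Hence \(\nu\) has a continuous primitive, which gives \((i)\).

Assume now that \((ii)\) fails, and let \(S\) be the set above. Let \(\Omega \subset \R^N\) be open and let \(V\) be a locally bounded \(k\)-form in \(\Omega\) which is closed in \(\Omega \setminus S\). We have to show that
\[
L(\varphi) = \int_\Omega d\varphi \wedge V
\]
vanishes for every test form \(\varphi\) of degree \(\ell\) in \(\Omega\). By assumption, \(L(\varphi)\) only depends on the values of \(\varphi\) near \(S\).

Let \(D \subset \R^\ell\) be an open cube, let \(a\) be a finite word and let \(E'\) be a relatively open and closed subset of \(E\). We call \emph{bundle over \(D\)} the compact set
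\[
P = \bigl\{ (z, t, u, y) \in S : (z, t) \in U_a(1),\ (t, u) \in \overline{D},\ y \in E' \bigr\}.
\]
If \(P \subset \Omega\), we choose \(\zeta_P \in C_c^\infty(\Omega)\) equal to \(1\) near \(P\) and to \(0\) near the other points of \(S\) lying over \(\overline{D}\).

\begin{Claim}
For every \(\phi \in C_c^\infty(D)\), we have \(L(\zeta_P\, \phi \, dt \wedge du) = 0\).
\end{Claim}

\begin{proof}[Proof of the claim]
If \(\int \phi = 0\), then \(\phi \, dt \wedge du = d\xi\) for some smooth form \(\xi\) with compact support in \(D\). In that case \(\zeta_P \, d\xi\) coincides near \(S\) with the exact form \(d(\zeta_P \xi)\), on which \(L\) vanishes. Hence there is a number \(F(P)\) such that
\[
L(\zeta_P\, \phi \, dt \wedge du) = F(P) \int_D \phi \quad \text{for every \(\phi \in C_c^\infty(D)\)}.
\]

Take \(\phi(t, u) = \phi_1(t) \phi_2(u)\) with integral \(1\), where \(\phi_1\) is a mollification of the characteristic function of an interval whose length is a power of two. For large \(s\), this length is a multiple of \(T_s\). Thus \(\int \phi\, h_b = 1\) for every word \(b\) of length \(j_s\). Let \(P_b\) be the bundles into which \(P\) is split by the tubes of generation \(j_s\). By Proposition~\ref{propositionBraid}~\((iv)\),
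\[
L(\zeta_P\, \phi \, \psi_s \wedge du) = \sum_b F(P_b) \int_D \phi\, h_b = \sum_b F(P_b) = F(P).
\]
By Proposition~\ref{propositionBraid}~\((iii)\), the left-hand side tends to zero as \(s \to \infty\). Therefore \(F(P) = 0\).
\end{proof}

Let \(\varphi\) be any test form. Using a partition of unity, we may assume that it is supported in a ball \(B\) whose radius is small compared with its distance to \(\partial\Omega\).

Let \(j\) be large. Since \(E_0\) is nowhere dense, there is a smooth nondecreasing function \(\kappa : \R \to \R\), locally constant near \(E_0\), such that \(\abs{\kappa(x) - x} \le r_j\) for every \(x \in \R\). We let \(\kappa\) act on each coordinate of \(y\). We define a smooth map \(\pi_j : \R^N \to \R^N\) by
\[
\pi_j(z, t, u, y) = \bigl( z + \eta_a \cdot (\gamma_a(t) - z),\ t,\ u,\ y + \eta_a \cdot (\kappa(y) - y) \bigr)
\]
if \((z, t) \in U_a(1)\) with \(\abs{a} = j\), and as the identity elsewhere.

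The entries of \(D\pi_j\) are bounded independently of \(j\), except for the diagonal entries \(1 - \eta_a + \eta_a \kappa'(y_i)\). All minors of \(D\pi_j\) are thus bounded by \(C \prod_i (1 + \kappa'(y_i))\), whose integral over a bounded set of values of \(y\) is bounded independently of \(j\). Since \(\pi_j\) is the identity outside the tubes,
\begin{equation}\label{eqCollapse}
\norm{d(\pi_j^* \varphi) - d\varphi}_{L^1(\R^N)} \le C M^j r_j^2 \longrightarrow 0.
\end{equation}

Let \(D\) be a cube of size comparable to \(B\) which contains the projection of \(2B\). We split the part of \(S\) over \(\overline D\) into finitely many bundles, according to the tubes of generation \(j\) and the values of \(\kappa\) on \(E\). For large \(j\), the form \(\pi_j^*\varphi\) is supported in \(2B\), and the bundles which meet \(2B\) lie in \(\Omega\). Near each of them \(\pi_j\) only depends on \((t, u)\), so that \(\pi_j^* \varphi\) equals \(\phi \, dt \wedge du\) for some \(\phi \in C_c^\infty(D)\). By the claim, \(L(\pi_j^* \varphi) = 0\). In view of \eqref{eqCollapse}, \(L(\varphi) = 0\).
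\end{proof}

\section{Braided Cantor sets}\label{Section3}

In this section we prove Proposition~\ref{propositionBraid}. Let \(M\) be a power of \(4\) so large that \(\lambda = 1/(100 \sqrt{M})\) satisfies \(\lambda^{1 + \beta} \ge 1/M\). The constants \(C\) below depend only on \(M\).

Define \(r_j\) by \(r_j \theta(r_j) = M^{-j}\) and write \(\theta_j = \theta(r_j)\). Since \(\theta\) is nondecreasing and \(\theta(\lambda r) \ge \lambda^\beta \theta(r)\), we have
\[
r_j/M \le r_{j+1} \le \lambda r_j.
\]
In particular \(r_j \le M^{-j/2}\), and the quantity \(r_j/\theta_j = M^j r_j^2\) is at least halved at each step. For \(p \in \{1, 2\}\), the series \(\sum \theta_j^p\) diverges whenever \(\int_0^1 \theta^p \, dr/r\) does.

As alphabet we take a square grid \(\cA \subset \C\) of \(M\) points, of mesh \(10\lambda\), contained in the disc \(\abs{z} \le 1/10\). We also fix a smooth nondecreasing surjection \(\Theta : [0, 1] \to [0, 2\pi]\) which is constant near the endpoints.

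A \emph{motion} of a word \(a\) is a locally finite family of nonoverlapping compact intervals, called \emph{turns}, each endowed with a \emph{pivot} \(q \in \cA \cup \{0\}\). Its angle is a smooth function \(\alpha_a\) which takes values in \(2\pi\Z\) outside the turns and equals \(\alpha_a(t_0) + \Theta((t - t_0)/\tau)\) on a turn \([t_0, t_0 + \tau]\). Given a motion for every word, we set \(\gamma_\emptyset = 0\) and, for \(\abs{a} = j\) and \(c \in \cA\),
\[
\gamma_{ac} = \gamma_a + r_j \bigl( c + (c - q)(e^{\mathrm{i}\alpha_a} - 1) \bigr).
\]
In other words, during a turn the children of \(a\) make one rigid revolution around the pivot. We have
\begin{equation}\label{eqRigid}
\abs{\gamma_{ac} - \gamma_a} \le \tfrac{3}{10} r_j, \qquad \gamma_{ac} - \gamma_{ac'} = r_j (c - c') e^{\mathrm{i}\alpha_a},
\end{equation}
which gives assertion \((ii)\) of Proposition~\ref{propositionBraid} for any choice of motions. During a turn of length \(\tau\), the relative speed \(\abs{\gamma_{ac}' - \gamma_a'}\) is at most \(C r_j/\tau\), and it vanishes if \(c\) is the pivot.

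Given \(n < n'\), a \emph{system of weights} is a family of smooth nonnegative functions \(p_a(t)\), with \(n \le \abs{a} \le n'\), such that
\[
p_a = M^{-n} \quad \text{if \(\abs{a} = n\)}, \qquad p_a = \sum_{c \in \cA} p_{ac} \quad \text{if \(\abs{a} < n'\)}.
\]
We associate with it the nonnegative functions
\[
g_a = \sum_{j = n}^{\abs{a} - 1} \bigl(p_{a|j} - p_{a|(j+1)}\bigr)\, \alpha_{a|j}',
\qquad
\Lambda = \sum_{n \le \abs{a} \le n'} r_{\abs{a}} \abs{p_a'}.
\]
The function \(g_a\) is the rate at which the curve \(\gamma_a\) winds around the other curves, counted with their weights. The next lemma converts this winding into a test form.

\begin{lemma}\label{lemmaForm}
Assume that \(\abs{\gamma_a'} \le 1\) for every word \(a\). For every system of weights there exists a smooth \(1\)-form \(\varphi\) on \(\R^3\) such that \(\varphi = g_a \, dt\) in \(U_a(1/2)\) whenever \(\abs{a} = n'\), and
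\[
\int_\C \bigl(\abs{\varphi} + \abs{d\varphi}\bigr)(z, t) \, dz \le C (1 + \Lambda(t)) \quad \text{for every \(t \in \R\)}.
\]
If \(p_a = M^{-\abs{a}}\) for every \(a\), then we also have \(\abs{\varphi} \le C + \max_{\abs{a} = n'} g_a\).
\end{lemma}

\begin{proof}
The form \(\omega_a = d\arg(z - \gamma_a(t))\) is smooth and closed outside the graph of \(\gamma_a\), and \(\abs{\omega_a} \le C/\abs{z - \gamma_a}\). Let \(b\) be a child of a word \(a\) of length \(j\). Using the principal value of the argument, we define
\[
\chi_b = (1 - \eta_a) \arg\frac{z - \gamma_b}{z - \gamma_a} + \sum_{b' \ne b} \eta_{b'} \arg\frac{z - \gamma_b}{\gamma_{b'} - \gamma_b},
\]
where \(b'\) runs over the other children of \(a\). By \eqref{eqRigid}, each quotient is within \(3/5\) of \(1\) on the support of its cutoff. Hence \(\chi_b\) is smooth, and \(\abs{d\chi_b} \le C/r_j\) in \(U_a(1)\).

The form
\[
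\sigma_b = \omega_b - \omega_a - d\chi_b
\]
is closed outside the graphs of \(\gamma_a\) and \(\gamma_b\). It vanishes outside \(U_a(1)\), whence \(\int_\C \abs{\sigma_b} \, dz \le C r_j\). It equals \(\omega_b - \omega_a\) in \(U_b(1/2)\) and, by \eqref{eqRigid}, it equals \(d\alpha_a - \omega_a\) in \(U_{b'}(1/2)\) for \(b' \ne b\). Consequently,
\begin{equation}\label{eqTelescope}
\sum_{c \in \cA} p_{ac}\, \sigma_{ac} = p_b\, \omega_b - p_a\, \omega_a + (p_a - p_b) \, d\alpha_a \quad \text{in \(U_b(1/2)\)}.
\end{equation}

We take
\begin{equation}\label{eqForm}
\varphi = \sum_{\abs{a} = n} p_a \eta_a\, \omega_a + \sum_{n < \abs{b} \le n'} p_b\, \sigma_b - \sum_{\abs{a} = n'} p_a \eta_a\, \omega_a.
\end{equation}
By additivity of the weights, the singularities cancel:
\[
\varphi = \sum_{\abs{a} = n'} p_a (1 - \eta_a)\, \omega_a - \sum_{\abs{a} = n} p_a (1 - \eta_a)\, \omega_a - \sum_{n < \abs{b} \le n'} p_b \, d\chi_b.
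\]
Thus \(\varphi\) is smooth, and it suffices to verify its properties outside the graphs. Adding \eqref{eqTelescope} over the ancestors of a word \(a\) of length \(n'\), we get \(\varphi = g_a \, dt\) in \(U_a(1/2)\).

The weights of each generation add up to \(1\), so \(\int_\C \abs{\varphi} \, dz \le C \sum r_j \le C\). Differentiating \eqref{eqForm}, we find terms \(d(p_a \eta_a) \wedge \omega_a\) and \(p_b' \, dt \wedge \sigma_b\). Their \(L^1\) norms in \(z\) are at most \(C(p_a + r_{\abs{a}} \abs{p_a'})\) and \(C r_{\abs{b}} \abs{p_b'}\) respectively. This gives the estimate of \(d\varphi\).

Finally, assume that \(p_a = M^{-\abs{a}}\), so that \(p_a \le r_{\abs{a}}\). Given a point, let \(a\) be the longest word with \(n \le \abs{a} \le n'\) whose tube \(U_a(1/2)\) contains it. We may suppose that \(\abs{a} < n'\). By \eqref{eqTelescope}, the terms of the first two sums in \eqref{eqForm}, up to generation \(\abs{a} + 1\), add up to
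\[
g_a \, dt + \sum_{c \in \cA} p_{ac} (\omega_{ac} - d\chi_{ac}).
\]
The last sum is bounded by \(C\), because the point lies outside the tubes \(U_{ac}(1/2)\). At most \(M\) further terms of \eqref{eqForm} are nonzero at this point, and they are bounded by \(C\) for the same reason. If the point lies in no tube \(U_a(1/2)\), at most \(M+1\) terms are nonzero, and each is bounded by \(C\). Since \(g_a \le g_b\) for every descendant \(b\) of \(a\), the conclusion follows.
\end{proof}

It remains to produce a large amount of winding at low speed.

\begin{lemma}\label{lemmaMotion}
Assume that \(\sum \theta_j = +\infty\) and let \(0 < \epsilon < 1\). For every sufficiently large multiple \(n\) of \(4\), there exist \(n' > n\), a power of two \(T \le \epsilon\), \(T\)-periodic motions of the words with \(n \le \abs{a} < n'\), and a \(T\)-periodic system of weights such that
\begin{enumerate}[\((a)\)]
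\item \(\abs{\gamma_a' - \gamma_{a|n}'} \le C\epsilon\) whenever \(n \le \abs{a} \le n'\);
\item the mean value of \(\Lambda\) is at most \(C\);
\item the functions \(g_a\) with \(\abs{a} = n'\) have a common mean value \(H \ge 1/\epsilon\).
\end{enumerate}
If \(\sum \theta_j^2 = +\infty\), we may require in addition that
\begin{enumerate}[\((a)\)]
\setcounter{enumi}{3}
\item \(p_a = M^{-\abs{a}}\) and \(g_a \le CH\) for every \(a\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use a different construction for each assertion.

\medskip
\emph{First construction: turning around a few curves at a time.}
We identify \(\cA\) with the set of digits in base \(M\). Let \(d_i(t)\) be the digit of \(t\) which multiplies \(M^{-i-1}\). A word \(a\) of length \(j \ge n\) is called \emph{active} at time \(t\) if
\[
a_{4i} = d_i(t) \quad \text{for every \(i\) such that \(n \le 4i < j\)}.
\]
If \(e(j)\) denotes the number of such indices \(i\), then \(a\) is active during a fraction \(M^{-e(j)}\) of the time. We set \(p_a(t) = M^{e(j) - j}\) when \(a\) is active and \(p_a(t) = 0\) otherwise. These weights are additive and have period \(T = M^{-n/4}\). We smooth them at the end.

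Only the words of length \(j = 4i\) move. We divide each \(M\)-adic interval of length \(M^{-i-1}\) on which such a word is active into
\[
m_i = \lfloor \epsilon M^{-i-1}/r_j \rfloor
\]
equal turns, with pivot \(d_i(t)\). Since \(r_j \le M^{-2i}\), we have \(m_i \ge 1\) if \(n\) is large.

A child which moves relative to its parent is not the pivot. It is therefore inactive, and so are all its descendants. Along any word, at most one generation thus contributes to the velocity at a given time, and its contribution is at most \(C r_j m_i M^{i+1} \le C\epsilon\). This proves \((a)\).

The weights of generation \(j\) jump at most \(M^{j/4 + 1}\) times per unit of time, and at each such time the absolute values of the jumps add up to at most \(2\). As \(\sum r_j M^{j/4}\) converges, \((b)\) holds with \(\abs{p_a'}\) understood as a measure.

For \(\abs{a} = j = 4i\) and any \(c \in \cA\), the mean value of \((p_a - p_{ac}) \alpha_a'\) is
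\[
M^{-j} \Bigl(1 - \frac{1}{M}\Bigr)\, 2\pi m_i M^{i+1} \ge \epsilon\, \theta_j,
\]
and it depends on neither \(a\) nor \(c\). Since the sequence \((\theta_j)\) is nonincreasing, \(\sum \theta_{4i}\) diverges. Hence \((c)\) holds for \(n'\) large.

We finally convolve all weights with the same narrow mollifier. This preserves additivity and \((b)\). It does not change the functions \(g_a\), because \(\alpha_a'\) vanishes near the jumps of \(p_a\) and \(p_{ac}\).

\medskip
\emph{Second construction: turning everywhere.}
Let \(p_a = M^{-\abs{a}}\), so that \(\Lambda = 0\). Choose \(n'\) such that
\[
\epsilon^{-4} \le \sum_{j = n}^{n'-1} \theta_j^2 \le 2\epsilon^{-4}.
\]
Let \(\tau_j\) be the least power of two such that \(v_j = r_j/\tau_j\) is at most \(\epsilon^3 \theta_j\). Then \(\tau_{j+1} \le \tau_j/2\), and
\[
\sum_{j = n}^{n'-1} v_j^2 \le 2\epsilon^2, \qquad \sum_{j = n}^{n'-1} v_j \theta_j \ge \frac{1}{2\epsilon}.
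\]
We take \(T = 2\tau_n\), which is at most \(\epsilon\) if \(n\) is large. The turns of a word of length \(j\) will be exactly half of the dyadic intervals of length \(\tau_j\) in each period, all with pivot \(0\). Whichever half is selected, \(\alpha_a'\) has mean value \(\pi/\tau_j\) and is at most \(C/\tau_j\). Hence \((c)\) and \((d)\) hold with
\[
H = \pi \Bigl(1 - \frac{1}{M}\Bigr) \sum_{j = n}^{n'-1} v_j \theta_j.
\]

We select the turns by induction on \(j = \abs{a}\) so as to obtain \((a)\). Write
\[
X_a = \gamma_a' - \gamma_{a|n}' = \sum_{i = n}^{j-1} w_i, \qquad w_i = \gamma_{a|(i+1)}' - \gamma_{a|i}'.
\]
We have \(\abs{w_i} \le C v_i\) and \(\abs{w_i'} \le C v_i/\tau_i\), and \(w_i\) has integral zero on every dyadic interval of length \(\tau_i\). For \(i \le l\), the mean value of \(w_i \overline{w_l}\) is therefore bounded by \(C 2^{i - l} v_i v_l\) in absolute value. Thus the mean value of \(\abs{X_a}^2\) is at most \(C\epsilon^2\), whatever the previous selections.

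As turns of \(a\) we select the half of the intervals on which the average of \(\abs{X_a}^2\) is smallest. On each of them this average is at most \(2C\epsilon^2\). The oscillation of \(X_a\) there is at most \(C \sum_{i < j} v_i \tau_j/\tau_i \le C\epsilon\). Hence
\[
\abs{X_a} \le C\epsilon \quad \text{during the turns of \(a\)}.
\]
Given now any word \(b\) and any time \(t\), let \(a\) be the longest proper ancestor of \(b\), with \(\abs{a} \ge n\), which has a turn containing \(t\). Then \(\abs{X_b(t)} \le \abs{X_a(t)} + C v_{\abs{a}} \le C\epsilon\). If there is no such ancestor, then \(X_b(t) = 0\). This proves \((a)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionBraid}]
We apply Lemma~\ref{lemmaMotion} on successive disjoint ranges of generations \([n_s, n_s']\). We choose the parameters \(\epsilon_s \to 0\) so small that the bound in \((a)\) is at most \(2^{-s}\). The words of the remaining generations have no turns. Assertion \((i)\) then follows from \((a)\) and \eqref{eqRigid}, and \((ii)\) has already been observed.

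Let \(\varphi_s\) be the form given by Lemma~\ref{lemmaForm} for the \(s\)-th range and let \(H_s\) be the corresponding mean value. Set \(\psi_s = \varphi_s/H_s\) and \(j_s = n_s'\). Since \(H_s \to +\infty\), assertions \((iii)\), \((iv)\) and \((v)\) follow from \((b)\), \((c)\) and \((d)\) respectively.
\end{proof}

\section{Proof of Theorem~\ref{theoremDecomposition}}\label{Section4}

We start with Proposition~\ref{propositionExistence}. Let \(\mathcal{X}\) be the space of finite measures of degree \(k+1\) which can be written as in \eqref{eqDecomposition} with \(V\) vanishing at infinity. The following observation is the argument of Boccardo, Gallou\"et and Orsina~\cite{BGO}, as used in \cite[Section~4]{Ponce}.

\begin{lemma}\label{lemmaClosed}
The space \(\mathcal{X}\) is closed for the total variation norm.
\end{lemma}

\begin{proof}
If \(\mu = dV + f\), then
\[
\mu = d(V - \rho_j * V) + (f - \rho_j * f + \rho_j * \mu).
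\]
Given \(\epsilon > 0\), we may thus assume that \(\norm{V}_{L^\infty} \le \epsilon\) and \(\norm{f}_{L^1} \le \abs{\mu}(\R^N) + \epsilon\). It follows that every absolutely convergent series of elements of \(\mathcal{X}\) has its sum in \(\mathcal{X}\).
\end{proof}

Restricting a closed measure to a set destroys its closedness, so we cannot argue by restriction as one does for the divergence. We truncate the primitive instead, at a scale comparable to the distance to the set.

\begin{lemma}\label{lemmaTruncation}
Let \(\nu\) be a finite closed measure of degree \(k+1\) and let \(Y_j\) be as in \eqref{eqY}. Let \(A\) be a Borel set such that, for every \(x \in A\), the series \(\sum_{j \ge 0} Y_j(x)\) converges and \(\abs{\nu}(B(x; r)) = o(r^{N-1})\) as \(r \to 0\). Then \(\nu\lfloor_A \in \mathcal{X}\).
\end{lemma}

\begin{proof}
By Egorov's theorem, inner regularity and Lemma~\ref{lemmaClosed}, we may assume that \(A\) is compact, that the series converges uniformly on \(A\), and that
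\[
\epsilon_m = \sup_{j \ge m}\, \sup_{x \in A}\, 2^{j(N-1)} \abs{\nu}(B(x; 6 \cdot 2^{-j})) \longrightarrow 0.
\]
Let \(\chi : \R \to [0, 1]\) be Lipschitz, equal to \(1\) on \((-\infty, 3]\) and to \(0\) on \([4, +\infty)\). We set
\[
\chi_j(x) = \chi(2^j \dist(x, A)), \qquad V_n = \sum_{j = 0}^{n-1} \chi_j Y_j.
\]

Given \(x \in \R^N\), let \(x'\) be a nearest point of \(A\). If \(\chi_j(x) \ne 0\) and \(j \ge m\), then by \eqref{eqY},
\[
\abs{Y_j(x)} \le C \epsilon_m, \qquad \abs{Y_j(x) - Y_j(x')} \le C \epsilon_m\, 2^j \abs{x - x'}.
\]
The numbers \(2^j \abs{x - x'}\) add up to at most \(8\) over these indices. Moreover, the sequence \((\chi_j(x))_j\) is nonincreasing, and at most one of its terms differs from \(0\) and \(1\). For \(n > m\) we deduce that
\[
\abs{V_n(x) - V_m(x)} \le C \epsilon_m + \sup_{l \ge m}\, \Bigl\lvert \sum_{j = m}^{l} Y_j(x') \Bigr\rvert.
\]
Hence \((V_n)\) converges uniformly to a continuous form \(V\) with compact support.

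Write \(\nu_j = \rho_j * \nu\). Summation by parts gives
\[
dV_n = \chi_{n-1} \nu_n - \chi_0 \nu_0 + \sum_{j = 1}^{n-1} (\chi_{j-1} - \chi_j) \nu_j + \sum_{j = 0}^{n-1} d\chi_j \wedge Y_j.
\]
The \(j\)-th term of each sum is supported where \(3 \le 2^j \dist(\cdot, A) \le 8\). Its \(L^1\) norm is thus at most
\[
C \abs{\nu}\bigl( \{ 2 \le 2^j \dist(\cdot, A) \le 9 \} \bigr).
\]
These sets have bounded overlap, so both sums converge in \(L^1(\R^N)\). On the other hand,
\[
\chi_{n-1} \nu_n = \rho_n * (\nu\lfloor_A) + \chi_{n-1} \, \rho_n * (\nu\lfloor_{\R^N \setminus A}).
\]
The \(L^1\) norm of the last term is at most \(\abs{\nu}(\{0 < \dist(\cdot, A) \le 9 \cdot 2^{-n}\})\), which tends to zero. Passing to the limit in the sense of distributions, we obtain \(dV - \nu\lfloor_A \in L^1(\R^N)\).
\end{proof}

The convergence of \(\sum Y_j\) is a statement about the truncated Riesz transforms
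\[
R_r\nu(x) = \int_{\abs{x - y} > r} \frac{x - y}{\abs{x - y}^N} \, d\nu(y).
\]
We rely on three known results. Let \(\sigma\) be a finite nonnegative measure such that \(\sigma(B(x; r)) \le C r^{N-1}\) for all \(x\) and \(r\).
\begin{enumerate}[\((A)\)]
\item If \(\int_0^\infty (\sigma(B(x; r))/r^{N-1})^2 \, dr/r\) is bounded on the support of \(\sigma\), then the operators \(g \mapsto R_r(g\sigma)\) are bounded on \(L^2(\sigma)\), uniformly in \(r\) \cite[Theorem~4.6]{ENV}.
\item If these operators are uniformly bounded, then so is the associated maximal operator, and \(\sigma(\{\sup_r \abs{R_r\nu} > t\}) \le C \abs{\nu}(\R^N)/t\) for every finite measure \(\nu\) and every \(t > 0\); see \cite{NTV} and \cite[Theorem~2.21]{Tolsa}.
\item If in addition \(\sigma(B(x; r)) = o(r^{N-1})\) for \(\sigma\)-almost every \(x\), then for every \(g \in L^2(\sigma)\) the limit \(\lim_{r \to 0} R_r(g\sigma)\) exists \(\sigma\)-almost everywhere \cite{MV}.
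\end{enumerate}

\begin{lemma}\label{lemmaPrincipalValue}
Let \(\mu\) be a finite measure satisfying \eqref{eqWolff} and let \(\nu\) be a finite closed measure with compact support. Then the pointwise assumptions of Lemma~\ref{lemmaTruncation} hold at \(\abs{\mu}\)-almost every point.
\end{lemma}

\begin{proof}
It suffices to work with \(\sigma = \abs{\mu}\lfloor_K\), where \(K\) is a compact set on which the integral in \eqref{eqWolff} is bounded. By monotonicity of \(r \mapsto \sigma(B(x; r))\), this measure has growth of order \(N-1\) and zero density at every point of \(K\). Hence \((A)\), \((B)\) and \((C)\) apply.

By \((B)\), the finite measures whose Riesz transform has a principal value \(\sigma\)-almost everywhere form a closed subspace for the total variation norm. By \((C)\), this subspace contains \(g\sigma\) for every \(g \in L^2(\sigma)\). It also contains every measure supported in a compact \(\sigma\)-null set. By the Lebesgue decomposition theorem it contains all finite measures, and in particular the coefficients of \(\nu\).

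Since \(\rho\) is radial,
\[
\nabla (\Gamma * \rho_n)(x) = \nabla\Gamma(x) \int_{\abs{y} < \abs{x}} \rho_n(y) \, dy.
\]
This is an average of truncations of \(\nabla\Gamma\) at radii at most \(2^{-n}\). Thus \(\delta(\Gamma * \rho_n * \nu)\) converges \(\sigma\)-almost everywhere, and so does \(\sum Y_j\).

Finally, by the Besicovitch differentiation theorem, \(\abs{\nu}(B(x; r))/\sigma(B(x; r))\) has a finite limit for \(\sigma\)-almost every \(x\). At such points \(\abs{\nu}(B(x; r)) = o(r^{N-1})\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionExistence}]
Write \(\mu = dW + g\) with \(W\) and \(g\) locally integrable, and let \(\zeta \in C_c^\infty(\R^N)\). Then
\[
\nu = d(\zeta W) = \zeta\mu - \zeta g + d\zeta \wedge W
\]
is a finite closed measure with compact support, which differs from \(\zeta\mu\) by an integrable form. By Lemmas~\ref{lemmaPrincipalValue} and~\ref{lemmaTruncation}, \(\nu\lfloor_A \in \mathcal{X}\) for some Borel set \(A\) on which \(\abs{\mu}\) is concentrated. Hence \(\zeta\mu = (\zeta\mu)\lfloor_A \in \mathcal{X}\). Letting \(\zeta\) increase to \(1\), we get \(\mu \in \mathcal{X}\) by Lemma~\ref{lemmaClosed}.

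If \(d\mu = 0\), then \(df = 0\), and \(\rho_j * f\) has a smooth primitive. Adding this primitive to \(V\) replaces \(f\) by \(f - \rho_j * f\), which is small in \(L^1(\R^N)\) for large \(j\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremDecomposition}]
Proposition~\ref{propositionExistence} gives \((ii) \Rightarrow (i)\). Assume that \((ii)\) fails. We apply Proposition~\ref{propositionBraid}, including assertion \((v)\), and we consider the closed measure \(\mu\) defined by \eqref{eqMeasure}.

Take \(\zeta \in C_c^\infty(\R^N)\) such that \(0 \le \zeta \le 1\) and \(\nu = \zeta\mu\) is nonzero. The measure \(\nu\) is finite and satisfies \eqref{eqGrowth}. It is flat, because \(d\nu = d\zeta \wedge \mu\) is a measure with compact support and
\[
\nu = d\,\delta(\Gamma * \nu) + \delta(\Gamma * d\nu).
\]

Let \(\varphi_s = \zeta\, \psi_s \wedge du\). By Proposition~\ref{propositionBraid}~\((iv)\) and the equicontinuity of \(\zeta^2\) along the graphs,
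\[
\lim_{s \to \infty} \int_{\R^N} \varphi_s \wedge \nu
= c_0 \int_E \int \Bigl( \int_{\Sigma_{a, y}} \zeta^2 \, dt \wedge du \Bigr) \, d\mathbb{P}(a) \, dy > 0.
\]
If we had \(\nu = dV + f\) with \(V\) locally bounded and \(f\) integrable, then
\[
\Bigl\lvert \int_{\R^N} \varphi_s \wedge \nu \Bigr\rvert \le C \int_{\R^N} \abs{d\varphi_s} \abs{V} + C \int_{\R^N} \abs{\varphi_s} \abs{f}.
\]
The first integral tends to zero by \((iii)\). The second one does too, since by \((iii)\) and \((v)\) the forms \(\varphi_s\) are uniformly bounded and converge to zero in measure. This is a contradiction.
\end{proof}

\section{Proof of Corollary~\ref{corollaryDegrees}}\label{Section5}

\begin{proof}[Proof of Corollary~\ref{corollaryDegrees}]
If \(\mu = dV + f\), then \(\mu\) is flat. Taking exterior products with constant forms, we see that each coefficient of \(\mu\) is the divergence of a continuous field plus an integrable function. Such a measure satisfies \eqref{eqSigmaFinite} by \cite[Section~5]{Ponce}. The two conditions are thus necessary in every degree.

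For \(k = N-1\), they are sufficient by \cite[Theorem~1.4]{Ponce}.

Let \(k = 0\) and assume that \(\mu\) is flat and satisfies \eqref{eqSigmaFinite}. In the proof of Proposition~\ref{propositionExistence}, \(w = \zeta W\) is now a function of bounded variation, \(\nu = dw\), and
\[
Y_j = \rho_{j+1} * w - \rho_j * w.
\]
The sequence \((\rho_j * w)\) converges \(\cH^{N-1}\)-almost everywhere \cite[Corollary~3.80]{AFP}. The set where \(\abs{\nu}\) has positive upper \((N-1)\)-density is \(\sigma\)-finite for \(\cH^{N-1}\) \cite[Theorem~2.56]{AFP}. By \eqref{eqSigmaFinite}, the assumptions of Lemma~\ref{lemmaTruncation} hold \(\abs{\mu}\)-almost everywhere, and we conclude as in that proof.

Let \(1 \le k \le N-2\) and take \(\theta(r) = (1 + \log 1/r)^{-1/2}\). Theorem~\ref{theoremDecomposition} provides a finite flat measure \(\mu\) with growth \eqref{eqGrowth} for which \eqref{eqDecomposition} has no solution. Covering a Borel set \(A\) by small balls, we get \(\abs{\mu}(A) \le C \theta(r) \cH^{N-1}(A)\) for every \(0 < r \le 1\). Since \(\theta(r) \to 0\) as \(r \to 0\), this measure satisfies \eqref{eqSigmaFinite}.
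\end{proof}

\end{document}
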